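\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbM}{\mathbb M}
\newcommand{\bbN}{\mathbb N}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\rho}{\varrho}

\begin{document}

\title[Rigidity from the total reduction property]{A short proof of rigidity of representations for operator algebras with the total reduction property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every bounded representation of an operator algebra with the total reduction property is completely bounded. The proof uses the Hahn--Banach theorem, the GNS construction and one idempotent. The same estimate, together with Paulsen's similarity theorem and Zorn's lemma, shows that injective representations are similar to complete isometries. This gives short proofs of the rigidity theorems of Clou\^atre and Marcoux, and removes their hypotheses on compact ideals and abelian quotients. The results apply to every amenable operator algebra.
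\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

Let $\cA$ be an \emph{operator algebra}, that is, a norm-closed subalgebra of $B(\cH)$ for some Hilbert space $\cH$. A \emph{representation} of $\cA$ is a bounded homomorphism from $\cA$ into the operators on a Hilbert space. We assume nothing about units or non-degeneracy.

R.V.~Kadison~\cite{Kad} asked if every representation of a $C^*$-algebra can be conjugated to a ${}^*$-representation. By a theorem of U.~Haagerup~\cite{Haa}, this is the self-adjoint case of the following question of G.~Pisier~\cite{Pis01}.

\bigskip
\noindent\textbf{The generalised similarity problem.} For which operator algebras is every representation completely bounded?
\bigskip

Such algebras are said to have the \emph{SP property}. A recent preprint~\cite{OAI}, which we do not use, announces that all $C^*$-algebras have it. The disc algebra does not~\cite{Pis97}. Amenable operator algebras are natural candidates, but their study cannot be reduced to the self-adjoint case: Y.~Choi, I.~Farah and N.~Ozawa~\cite{CFO} constructed one that is not similar to a $C^*$-algebra.

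With that example in mind, R.~Clou\^atre and L.W.~Marcoux~\cite{CM} considered an operator algebra $\cA\subset B(\cH)$ with J.A.~Gifford's \emph{total reduction property}~\cite{Gif}, which is weaker than amenability, and a closed two-sided ideal $\cJ\subset\cA$. They proved the following (statements 1.1--1.4 in the arXiv version of December 2016).
\begin{enumerate}
\item[(a)] The SP property holds for $\cA$ exactly when it holds for $\cJ$ and for $\cA/\cJ$.
\item[(b)] If the elements of $\cJ$ are compact and $\cA/\cJ$ is abelian, then $\cA$ has the SP property.
\item[(c)] If the elements of $\cJ$ are compact and $\ol{\cJ\cH}=\cH$, then each injective completely bounded representation of $\cA$ becomes a complete isometry after conjugating its domain and its range by invertible operators.
\item[(d)] The algebra of~\cite{CFO} has the SP property, and for this algebra it suffices in (c) to conjugate the range.
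\end{enumerate}

Their proofs pass through $C^*$-algebras, and this is where the difficulty lies. Both (b) and (c) use Gifford's theorem that an algebra of compact operators with the total reduction property is similar to a $C^*$-algebra \cite[Theorem 4.3.13]{Gif}, which depends on Lomonosov's work on invariant subspaces. The proof of (b) also uses the corresponding theorem of Marcoux and A.I.~Popov for abelian algebras~\cite{MP}, and Gifford's theorem that a $C^*$-algebra with the total reduction property has the SP property \cite[Corollary 2.4.5]{Gif}.

We replace these three theorems by one direct estimate, which turns out not to need the ideal. After recalling some standard facts in Section~\ref{secPr}, we prove the following in Section~\ref{secSP} (Theorem~\ref{thmmain} and Corollary~\ref{corideal}). It contains (a) and (b).

\begin{thm}\label{thmA}
Let $\cA$ be an operator algebra with the total reduction property. Then $\cA$ has the SP property. So do $\cJ$ and $\cA/\cJ$, for every closed two-sided ideal $\cJ\subset\cA$.
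\end{thm}

This answers the question posed in the introduction of~\cite{CMrfd}, where representations with range in a product of matrix algebras were treated. In Section~\ref{seccis} we deduce a stronger form of (c) (Corollary~\ref{corcis}).

\begin{thm}\label{thmB}
Let $\cA\subset B(\cH)$ be an operator algebra with the total reduction property. There is an invertible $X\in B(\cH)$ with the following property. For every injective representation $\theta:\cA\to B(\cH_\theta)$, there is an invertible $Y\in B(\cH_\theta)$ for which
\[
X^{-1}aX\mapsto Y^{-1}\theta(a)Y,\quad a\in\cA,
\]
is a complete isometry.
\end{thm}

For non-commutative amenable algebras, the existence of such $X$ and $Y$ was left open in \cite[after Theorem 2.6]{Clo}. Finally, we recover (d) in Section~\ref{secCFO}.

Two earlier ideas underlie our arguments. The first is to extract norm estimates from an idempotent onto an invariant graph. Gifford used it to obtain a bound for $C^*$-algebras which, like ours, is quadratic in the projection constant \cite[Lemma 2.4.3 and Proposition 2.4.4]{Gif}, and it is central to~\cite{MP}. In those papers one starts from a bounded intertwining operator. Our observation is that two realisations of the same linear functional can take the place of that operator. The second idea, using Paulsen's theorem to decrease the matrix norms of an algebra, appears in \cite[Lemma 2.1]{Clo}. Our estimate supplies a uniform lower bound for these norms, so that a minimal choice exists.

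\section{Preliminaries}\label{secPr}

\subsection*{Completely bounded maps}

For $\cA\subset B(\cH)$, we norm $\bbM_n(\cA)$ by its action on $\cH^{(n)}=\cH\oplus\dots\oplus\cH$. Applying a bounded linear map $\theta$ entrywise gives bounded maps $\theta^{(n)}$ on $\bbM_n(\cA)$, and $\theta$ is \emph{completely bounded} when $\|\theta\|_{cb}=\sup_n\|\theta^{(n)}\|<\infty$. It is \emph{completely contractive}, or \emph{completely isometric}, when every $\theta^{(n)}$ is a contraction, or an isometry. An operator from $\cH$ to $\cK$ acts coordinatewise from $\cH^{(n)}$ to $\cK^{(n)}$ with the same norm, and we denote this action by the same letter.

We need two textbook results.

\begin{lem}\label{lemcoef}
Let $\cA\subset B(\cH)$ be an operator algebra and let $f$ be a bounded linear functional on $\bbM_n(\cA)$. There are a completely contractive representation $\sigma:\cA\to B(\cK)$ and vectors $\xi,\eta\in\cK^{(n)}$, each of norm $\|f\|^{1/2}$, such that
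\[
f(x)=\ip{\sigma^{(n)}(x)\xi}{\eta},\quad x\in\bbM_n(\cA).
\]
\end{lem}

\begin{proof}
Extend $f$ to the $C^*$-algebra $\bbM_n(B(\cH))$ without changing its norm. The polar decomposition of functionals and the GNS construction give $f=\ip{\Pi(\cdot)\xi}{\eta}$, where $\Pi$ is a unital ${}^*$-representation and $\|\xi\|=\|\eta\|=\|f\|^{1/2}$. The images of the scalar matrix units identify $\Pi$ with $\sigma^{(n)}$ for some ${}^*$-representation $\sigma$ of $B(\cH)$. Restrict $\sigma$ to $\cA$.
\end{proof}

The second is V.~Paulsen's similarity theorem \cite[Theorem 3.1]{Pau}. It is not needed for Theorem~\ref{thmA}.

\begin{thm}\label{thmPaulsen}
If $\theta:\cA\to B(\cK)$ is a completely bounded representation of an operator algebra, then $Y^{-1}\theta(\cdot)Y$ is completely contractive for some invertible $Y\in B(\cK)$.
\end{thm}

The theorem is often stated for unital maps. The general case follows by applying it to the unital completely bounded homomorphism $(a+\lambda I)\oplus\lambda\mapsto\theta(a)+\lambda I$, whose domain is a subalgebra of $B(\cH\oplus\bbC)$.

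\subsection*{The total reduction property}

An operator algebra $\cA$ has the \emph{total reduction property} if, for every representation $\rho$, every closed $\rho(\cA)$-invariant subspace is the range of an idempotent in the commutant $\rho(\cA)'$. Amenable operator algebras have this property \cite[Proposition 2.3.2]{Gif}. Gifford observed that the idempotents can be bounded uniformly \cite[Proposition 2.2.13]{Gif}, and we include the argument.

\begin{lem}\label{lemkappa}
Let $\cA$ have the total reduction property and let $t\ge1$. There is a constant $\kappa(t)$ such that, for every representation $\rho$ with $\|\rho\|\le t$, every closed $\rho(\cA)$-invariant subspace is the range of an idempotent in $\rho(\cA)'$ of norm at most $\kappa(t)$.
\end{lem}

\begin{proof}
Otherwise there are representations $\rho_k$ of norm at most $t$, with closed invariant subspaces $M_k$, such that every idempotent in $\rho_k(\cA)'$ with range $M_k$ has norm greater than $k$. Take an idempotent $E$ with range $\bigoplus_kM_k$ which commutes with $\bigoplus_k\rho_k$. Its $k$th diagonal block commutes with $\rho_k$, maps into $M_k$ and fixes $M_k$ pointwise. Thus $\|E\|>k$ for all $k$, which is absurd.
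\end{proof}

\section{The SP property}\label{secSP}

The following estimate is the heart of the paper.

\begin{thm}\label{thmmain}
Let $\cA$ be an operator algebra with the total reduction property, let $t\ge1$, and put $C=4\kappa(t)^2$. Every representation $\theta$ of $\cA$ with $\|\theta\|\le t$ has closed range and satisfies $\|\theta\|_{cb}\le C$. If $\theta$ is injective, then also
\[
\|x\|\le C\,\|\theta^{(n)}(x)\|,\quad x\in\bbM_n(\cA),\ n\ge1.
\]
\end{thm}

\begin{proof}
Put $\cB=\ol{\theta(\cA)}$ and fix $n$. Let $g$ be a bounded linear functional on $\bbM_n(\cB)$, and let $f=g\circ\theta^{(n)}$. We compare the finite numbers $\|f\|$ and $\|g\|$.

Apply Lemma~\ref{lemcoef} to $f$ and to $g$, and compose the second of the resulting representations with $\theta$. For $k=1,2$, we obtain representations $\sigma_k:\cA\to B(\cK_k)$ and vectors $\xi_k=(\xi_{k,j})_j$, $\eta_k=(\eta_{k,i})_i$ in $\cK_k^{(n)}$ such that, for all $x\in\bbM_n(\cA)$,
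\begin{equation}\label{eqtwo}
f(x)=\ip{\sigma_1^{(n)}(x)\xi_1}{\eta_1}=\ip{\sigma_2^{(n)}(x)\xi_2}{\eta_2}
\end{equation}
and
\begin{equation}\label{eqnorms}
\begin{aligned}
\|\sigma_1^{(n)}(x)\|&\le\|x\|, &\qquad \|\xi_1\|=\|\eta_1\|&=\|f\|^{1/2},\\
\|\sigma_2^{(n)}(x)\|&\le\|\theta^{(n)}(x)\|, & \|\xi_2\|=\|\eta_2\|&=\|g\|^{1/2}.
\end{aligned}
\end{equation}
The subspace
\[
M=\ol{\operatorname{span}}\,\{(\sigma_1(a)\xi_{1,j},\,\sigma_2(a)\xi_{2,j}):a\in\cA,\ 1\le j\le n\}\subset\cK_1\oplus\cK_2
\]
is invariant for $\sigma_1\oplus\sigma_2$. Applying \eqref{eqtwo} to matrices with a single non-zero entry shows that $M$ is orthogonal to each vector $(\eta_{1,i},-\eta_{2,i})$. Hence, viewing $M^{(n)}$ inside $\cK_1^{(n)}\oplus\cK_2^{(n)}$,
\begin{equation}\label{eqorth}
\ip{w_1}{\eta_1}=\ip{w_2}{\eta_2}\quad\text{for all }(w_1,w_2)\in M^{(n)}.
\end{equation}
Since $\|\sigma_1\oplus\sigma_2\|\le t$, there is an idempotent $E=[E_{kl}]_{k,l=1}^2$ with range $M$ and norm at most $\kappa(t)$ which commutes with $\sigma_1\oplus\sigma_2$. Then $E_{kl}\sigma_l^{(n)}(x)=\sigma_k^{(n)}(x)E_{kl}$. Estimating each side by \eqref{eqnorms} gives
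\begin{equation}\label{eqcorner}
\|E_{kl}\sigma_l^{(n)}(x)\|\le\kappa(t)\min\{\|x\|,\|\theta^{(n)}(x)\|\},\quad k\ne l.
\end{equation}

We now express $f$ through these two off-diagonal corners. Fix $x$ and put $v_k=\sigma_k^{(n)}(x)\xi_k$. The vector $(v_1,v_2)$ lies in $M^{(n)}$, so $v_1=E_{11}v_1+E_{12}v_2$. The vector $E(v_1,0)=(E_{11}v_1,E_{21}v_1)$ also lies in $M^{(n)}$, so $\ip{E_{11}v_1}{\eta_1}=\ip{E_{21}v_1}{\eta_2}$ by \eqref{eqorth}. Therefore
\[
f(x)=\ip{v_1}{\eta_1}=\ip{E_{21}\sigma_1^{(n)}(x)\xi_1}{\eta_2}+\ip{E_{12}\sigma_2^{(n)}(x)\xi_2}{\eta_1}.
\]
By \eqref{eqnorms} and \eqref{eqcorner},
\[
|f(x)|=|g(\theta^{(n)}(x))|\le2\kappa(t)\sqrt{\|f\|\,\|g\|}\,\min\{\|x\|,\|\theta^{(n)}(x)\|\}.
\]
As $\theta^{(n)}$ has dense range in $\bbM_n(\cB)$, both $\|f\|$ and $\|g\|$ are at most $2\kappa(t)\sqrt{\|f\|\,\|g\|}$. That is,
\[
\|f\|\le C\|g\|\quad\text{and}\quad\|g\|\le C\|f\|.
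\]

The map $g\mapsto f$ is the adjoint of $\theta^{(n)}:\bbM_n(\cA)\to\bbM_n(\cB)$. The first inequality thus gives $\|\theta^{(n)}\|\le C$. The second says that the adjoint is bounded below, so $\theta^{(n)}$ is onto by the closed range theorem. If $\theta$ is injective, then $\theta^{(n)}$ is invertible, and its inverse has the same norm as the inverse of its adjoint, which is at most $C$.
\end{proof}

In particular $\cA$ has the SP property, and statement (b) of the introduction is proved. For (a), we also need to extend representations from an ideal. The next lemma is known, since the ideal has a bounded approximate identity \cite[Propositions 3.2.7 and 3.3.3]{Gif}. To remain self-contained we give a proof, modelled on that of the bicommutant theorem.

\begin{lem}\label{lemext}
Let $\cA$ have the total reduction property, and let $\cJ\subset\cA$ be a closed two-sided ideal. Every representation $\theta$ of $\cJ$ extends to a representation of $\cA$.
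\end{lem}

\begin{proof}
We may assume that $C^*(\cA)$ acts on $\cH$ in its universal representation. The weak operator closure of $\cJ$ is then $\cJ^{**}$, and on it the weak operator topology is the weak-${}^*$ topology.

The subspace $\{\zeta\in\cH:\cJ\zeta=0\}$ is $\cA$-invariant, so it is the kernel of an idempotent $P\in\cA'$. Then $Pj=jP=j$ for $j\in\cJ$. Given $\xi\in\cH^{(n)}$, choose an idempotent $F$ with range $\ol{\cJ\xi}$ which commutes with the coordinatewise action of $\cA$. For $j\in\cJ$ we have $j(\xi-F\xi)=(I-F)j\xi=0$, and hence
\[
P\xi=PF\xi=F\xi\in\ol{\cJ\xi}.
\]
Thus $P$ is in the strong closure of $\cJ$, so it is an identity for $\cJ^{**}$. By Goldstine's theorem there is a bounded net $(e_\lambda)$ in $\cJ$ such that $e_\lambda j\to j$ and $je_\lambda\to j$ weakly for each $j\in\cJ$.

After passing to a subnet, the weak operator limit $\widehat\theta(a)=\lim_\lambda\theta(ae_\lambda)$ exists for every $a\in\cA$, and defines a bounded linear map. Since $\theta$ is weakly continuous, $\widehat\theta(j)=\theta(j)$ and $\widehat\theta(a)\theta(j)=\theta(aj)$ for $j\in\cJ$. Taking $j=be_\lambda$ with $b\in\cA$ and passing to the limit gives $\widehat\theta(a)\widehat\theta(b)=\widehat\theta(ab)$.
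\end{proof}

\begin{cor}\label{corideal}
Let $\cA$ have the total reduction property, and let $\cJ\subset\cA$ be a closed two-sided ideal. Then $\cA$, $\cJ$ and $\cA/\cJ$ all have the SP property.
\end{cor}

\begin{proof}
Theorem~\ref{thmmain} deals with $\cA$, and by Lemma~\ref{lemext} with $\cJ$. Let $q:\cA\to\cA/\cJ$ be the quotient map. As $\bbM_n(\cA/\cJ)$ carries the norm of $\bbM_n(\cA)/\bbM_n(\cJ)$, a representation $\theta$ of $\cA/\cJ$ satisfies $\|\theta\|_{cb}=\|\theta\circ q\|_{cb}<\infty$.
\end{proof}

\section{Similarity to complete isometries}\label{seccis}

A representation $\rho$ of $\cA$ determines a function $N_\rho$ on the square matrices over $\cA$, namely
\[
N_\rho(x)=\|\rho^{(n)}(x)\|,\quad x\in\bbM_n(\cA),\ n\ge1.
\]
We show that, up to similarity, all injective representations determine the same function.

\begin{thm}\label{thmmin}
Let $\cA$ have the total reduction property. There is an injective representation $\pi$ of $\cA$ such that every injective representation $\theta$ is similar to a representation $\theta'=Y^{-1}\theta(\cdot)Y$ with $N_{\theta'}=N_\pi$.
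\end{thm}

\begin{proof}
Let $\cN$ be the set of all functions $N_\rho$ with $\rho$ injective and completely contractive, ordered pointwise. The identity representation shows that $\cN$ is non-empty. By Theorem~\ref{thmmain}, with $C=4\kappa(1)^2$,
\begin{equation}\label{eqlower}
C^{-1}\|x\|\le N(x)\le\|x\|,\quad N\in\cN.
\end{equation}

Write a non-empty chain in $\cN$ as a decreasing net $(N_{\rho_\lambda})$, where $\rho_\lambda:\cA\to B(\cH_\lambda)$. Let $\cD$ be the quotient of the $C^*$-algebra $\prod_\lambda B(\cH_\lambda)$ by the ideal of nets tending to zero in norm. The norm of the class of a net $(T_\lambda)$ in $\bbM_n(\cD)$ is $\limsup_\lambda\|T_\lambda\|$. Send $a\in\cA$ to the class of $(\rho_\lambda(a))$, and represent $\cD$ faithfully on a Hilbert space. This gives a representation $\rho$ with $N_\rho=\inf_\lambda N_{\rho_\lambda}$. By \eqref{eqlower}, it is injective and completely contractive. So every chain has a lower bound, and Zorn's lemma provides a minimal element $N_\pi$ of $\cN$.

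Now let $\theta$ be an injective representation. By \eqref{eqlower}, the algebra $\pi(\cA)$ is closed and $\pi^{-1}$ is completely bounded on it. By Theorem~\ref{thmmain}, so is $\theta\circ\pi^{-1}$. Applying Theorem~\ref{thmPaulsen} to this map, we find an invertible $Y$ such that $\theta'=Y^{-1}\theta(\cdot)Y$ satisfies $N_{\theta'}\le N_\pi$. Then $N_{\theta'}\in\cN$, and minimality gives $N_{\theta'}=N_\pi$.
\end{proof}

\begin{cor}\label{corcis}
Let $\cA\subset B(\cH)$ have the total reduction property, and let $\theta:\cA\to B(\cH_\theta)$ be an injective representation. Then $X^{-1}aX\mapsto Y^{-1}\theta(a)Y$ is a complete isometry for some invertible $X\in B(\cH)$ and $Y\in B(\cH_\theta)$, with $X$ independent of $\theta$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thmmin} to the identity representation to obtain $X$, and to $\theta$ to obtain $Y$. The matrix norms on both sides are then given by $N_\pi$.
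\end{proof}

\section{The algebra of Choi, Farah and Ozawa}\label{secCFO}

Let $\cA_\Gamma$ be the algebra constructed in~\cite{CFO}. We use only that it is amenable and that
\[
c_0(\bbN,\bbM_2)\subset\cA_\Gamma\subset\ell_\infty(\bbN,\bbM_2)\subset B\Big(\bigoplus_{k\in\bbN}\bbC^2\Big).
\]
For this algebra one can take $X=I$ in Corollary~\ref{corcis}. As in \cite[Section 4]{CM}, the reason is the presence of an essential self-adjoint ideal.

\begin{thm}
The algebra $\cA_\Gamma$ has the SP property. For every injective representation $\theta$ of $\cA_\Gamma$, there is an invertible $Y$ such that $Y^{-1}\theta(\cdot)Y$ is completely isometric.
\end{thm}

\begin{proof}
Amenability implies the total reduction property, so the first assertion follows from Theorem~\ref{thmmain}. By Theorem~\ref{thmPaulsen}, we may then assume that $\theta$ is completely contractive. A contractive homomorphism on a $C^*$-algebra preserves adjoints. Hence $\theta$ restricts to an injective ${}^*$-representation of $\cJ=c_0(\bbN,\bbM_2)$, and this restriction is completely isometric.

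Let $p_k\in\cJ$ be the projection onto the first $k$ copies of $\bbC^2$. For $x\in\bbM_n(\cA_\Gamma)$, the matrices $xp_k$ lie in $\bbM_n(\cJ)$ and converge strongly to $x$. Thus
\[
\|x\|\le\sup_k\|xp_k\|=\sup_k\|\theta^{(n)}(x)\theta(p_k)\|\le\|\theta^{(n)}(x)\|\le\|x\|.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFO} Y.~Choi, I.~Farah and N.~Ozawa, \emph{A nonseparable amenable operator algebra which is not isomorphic to a $C^*$-algebra}, Forum Math. Sigma \textbf{2} (2014), e2.

\bibitem{Clo} R.~Clou\^atre, \emph{Completely bounded isomorphisms of operator algebras and similarity to complete isometries}, Indiana Univ. Math. J. \textbf{64} (2015), 825--846; arXiv:1401.0748.

\bibitem{CM} R.~Clou\^atre and L.W.~Marcoux, \emph{Compact ideals and rigidity of representations for amenable operator algebras}, Studia Math. \textbf{244} (2019), 25--41; arXiv:1612.01052.

\bibitem{CMrfd} R.~Clou\^atre and L.W.~Marcoux, \emph{Residual finite dimensionality and representations of amenable operator algebras}, arXiv:1612.01050.

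\bibitem{Gif} J.A.~Gifford, \emph{Operator algebras with a reduction property}, PhD thesis, Australian National University, 1997; arXiv:1311.3822.

\bibitem{Haa} U.~Haagerup, \emph{Solution of the similarity problem for cyclic representations of $C^*$-algebras}, Ann. of Math. (2) \textbf{118} (1983), 215--240.

\bibitem{Kad} R.V.~Kadison, \emph{On the orthogonalization of operator representations}, Amer. J. Math. \textbf{77} (1955), 600--620.

\bibitem{MP} L.W.~Marcoux and A.I.~Popov, \emph{Abelian, amenable operator algebras are similar to $C^*$-algebras}, Duke Math. J. \textbf{165} (2016), 2391--2406.

\bibitem{OAI} OpenAI, \emph{Kadison's similarity theorem through uniform derivation estimates}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Pau} V.I.~Paulsen, \emph{Every completely polynomially bounded operator is similar to a contraction}, J. Funct. Anal. \textbf{55} (1984), 1--17.

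\bibitem{Pis97} G.~Pisier, \emph{A polynomially bounded operator on Hilbert space which is not similar to a contraction}, J. Amer. Math. Soc. \textbf{10} (1997), 351--369.

\bibitem{Pis01} G.~Pisier, \emph{Similarity problems and length}, Taiwanese J. Math. \textbf{5} (2001), 1--17.

\end{thebibliography}

\end{document}
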